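\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Tree{\mathbb{T}}
\def\En{\mathcal{E}}
\def\Ev{\mathcal{E}^{\mathrm{vec}}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Optimal Inapproximability Factor for the Hard-Core Model\\ Near the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function $Z_G(\lambda)$ of the hard-core model counts the independent sets $I$ of a graph $G$ with weights $\lambda^{|I|}$. On $n$-vertex graphs of maximum degree $\Delta\geq3$ it can be approximated efficiently up to the uniqueness threshold $\lambda_c(\Tree_\Delta)$ of the $\Delta$-regular tree. Beyond the threshold it is hard to approximate even within a factor $e^{cn}$, for some unspecified $c>0$. We determine the best exponent as $\lambda=(1+\delta)\lambda_c(\Tree_\Delta)$ approaches the threshold. Let $\kappa_\Delta=3\gamma(\Delta-2)/(8\Delta^2)$, where $\gamma\in(0.275,0.285)$ is a universal constant. We show that approximating $Z_G(\lambda)$ within $\exp((\kappa_\Delta-o(1))\delta^2n)$ is Unique-Games-hard, even on $\Delta$-regular graphs of arbitrarily large girth. On such graphs a polynomial-time algorithm achieves $\exp((\kappa_\Delta+o(1))\delta^2n)$. On general graphs of maximum degree $\Delta$ the best factor is $\exp(\Theta(\delta^2n))$. The main ingredient is a second-order expansion of $\ln Z_G(\lambda)$, valid for every regular graph of large girth, in which the graph enters only through a quartic optimization problem.
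\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices and let $\lambda>0$. The hard-core model with activity $\lambda$ gives each independent set $I$ of $G$ the weight $\lambda^{|I|}$. Its partition function is
\[
Z_G(\lambda)=\sum_I\lambda^{|I|},
\]
and its Gibbs distribution picks $I$ with probability $\lambda^{|I|}/Z_G(\lambda)$. An algorithm approximates $Z_G(\lambda)$ \emph{within a factor $R$} if its output lies between $Z_G(\lambda)/R$ and $RZ_G(\lambda)$. A randomized algorithm must do so with probability at least $3/4$.

On graphs of maximum degree $\Delta\geq3$, the complexity of this problem changes at
\[
\lambda_c=\lambda_c(\Tree_\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta,
\]
the uniqueness threshold of the infinite $\Delta$-regular tree \cite{Kelly}. Weitz \cite{Weitz} gave an FPTAS for $\lambda<\lambda_c$, and Chen, Chen, Yin and Zhang \cite{CCYZ} handled $\lambda=\lambda_c$ by a randomized algorithm. Building on \cite{DFJ,MWW}, Sly \cite{Sly} ruled out an FPRAS in an interval just above $\lambda_c$, unless NP$=$RP. Galanis, Ge, \v{S}tefankovi\v{c}, Vigoda and Yang \cite{GGSVY} extended this to all $\lambda>\lambda_c$ for $\Delta\notin\{4,5\}$. The remaining degrees were settled in \cite{GSV,SS}.

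The question then becomes how large an error is unavoidable. Sly and Sun \cite{SS} proved hardness within a factor $e^{cn}$ for some $c=c(\Delta,\lambda)>0$, and Narang \cite{Narang} gave explicit exponents for very large $\lambda$. The closest work to ours is by Ju, Liu and Yin \cite{JLY}, following a result for dense Ising models \cite{GSVdense}. They take $\lambda=(1+\delta_n)\lambda_c$ with $\delta_n=\Theta(n^{-a})$ and $0<a<1/2$. They prove hardness within a factor $\exp(c\,\delta_n^2n/\Delta)$, where $c>0$ is an unspecified absolute constant. None of these exponents is shown to be optimal.

We find the optimal exponent to leading order in the distance from the threshold. It involves a universal constant $\gamma$, defined in \eqref{eq:gamma} below, which satisfies $0.275<\gamma<0.285$. Put
\[
\kappa_\Delta=\frac{3\gamma}{8}\cdot\frac{\Delta-2}{\Delta^2},
\qquad\text{so that}\qquad
0.103\,\frac{\Delta-2}{\Delta^2}<\kappa_\Delta<0.107\,\frac{\Delta-2}{\Delta^2}.
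\]

\begin{theorem}\label{thm:main}
For every $\Delta\geq3$ and $\eps\in(0,\kappa_\Delta)$ there is $\delta_0>0$ such that the following holds for every rational $\delta\in(0,\delta_0)$, with $\lambda=(1+\delta)\lambda_c$.
\begin{enumerate}
\item For every $g$, it is UG-hard to approximate $Z_G(\lambda)$ within a factor $\exp((\kappa_\Delta-\eps)\delta^2n)$ on $\Delta$-regular graphs of girth at least $g$.
\item For some $g$, a deterministic polynomial-time algorithm approximates $Z_G(\lambda)$ within a factor $\exp((\kappa_\Delta+\eps)\delta^2n)$ on $\Delta$-regular graphs of girth at least $g$.
\end{enumerate}
\end{theorem}

Here UG-hard means NP-hard under deterministic reductions, given Khot's Unique Games Conjecture \cite{Khot}. A proof of the conjecture appeared in a recent preprint \cite{UGT}, and with it Part 1 is plain NP-hardness. Our next theorem does not use the conjecture. It shows that the order $\delta^2$ is correct for all graphs of bounded degree.

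\begin{theorem}\label{thm:general}
For every $\Delta\geq3$ there are $c,C,\delta_0>0$ such that the following holds for every rational $\delta\in(0,\delta_0)$. On graphs of maximum degree $\Delta$, it is NP-hard to approximate $Z_G((1+\delta)\lambda_c)$ within $\exp(c\delta^2n)$, while a randomized polynomial-time algorithm approximates it within $\exp(C\delta^2n)$.
\end{theorem}

The hardness in Theorem~\ref{thm:general} is the analogue, for fixed $\delta$, of the bound in \cite{JLY}. Throughout this paper $\delta$ is fixed, so we make no claim about the shrinking distances treated there. We also leave open whether $\kappa_\Delta$ remains the optimal constant on graphs that are irregular or have short cycles.

Earlier reductions compute the partition function of specially built graphs. We compute it for \emph{every} regular graph of large girth, which is why the two parts of Theorem~\ref{thm:main} meet. To state the formula, call a probability distribution $H$ on unordered pairs from a finite set a \emph{weighted graph}; loops are allowed. An ordinary graph carries the uniform distribution on its edges. Let $\E_{uv}$ average over a random edge, and $\E_v$ over a random endpoint of a random edge. For $w>0$ define the Ginzburg--Landau energy
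\begin{equation}\label{eq:energy}
\En_w(H)=\min_{m_v\in\R}\Big\{\E_v(1-m_v^2)^2+w\,\E_{uv}(m_u+m_v)^2\Big\}.
\end{equation}
Let $\Ev_w(H)$ be the same minimum over vectors of any dimension, with squares read as squared Euclidean norms. The constant in Theorem~\ref{thm:main} is the largest gap between the two:
\begin{equation}\label{eq:gamma}
\gamma=\sup_{w,H}\big(\En_w(H)-\Ev_w(H)\big).
\end{equation}

\begin{theorem}\label{thm:free}
Let $\Delta\geq3$ and let $\tau>0$ be sufficiently small. There is $g=g(\Delta,\tau)$ such that every $\Delta$-regular graph $G$ of girth at least $g$ satisfies
\[
\frac1n\ln Z_G(\lambda_ce^\tau)=F_c+\frac{\tau}{\Delta}+\frac{\Delta-2}{4\Delta^2}\big(4-3\En_w(G)\big)\tau^2+O(\tau^{9/4}),
\qquad w=\frac{2\Delta(\Delta-1)}{(\Delta-2)^2\tau}.
\]
Here $F_c=(\Delta-1)\ln(\Delta-1)-\frac\Delta2\ln(\Delta-2)-\frac{\Delta-2}2\ln\Delta$, and the implied constant depends only on $\Delta$.
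\end{theorem}

Section~\ref{sec:overview} states the main lemmas and derives the three theorems from them. Section~\ref{sec:gadget} contains the gadget construction, Section~\ref{sec:analysis} the analysis of the free energy, and Section~\ref{sec:gamma} the bounds on $\gamma$. The remaining proofs are in Section~\ref{sec:remaining}.

\section{Overview}\label{sec:overview}

Fix $\Delta\geq3$. Implied constants depend only on $\Delta$ unless we say otherwise, and $\tau$ is always small enough in terms of $\Delta$. We write
\[
d=\Delta-1,\qquad p=\frac1\Delta,\qquad A=\frac{\Delta^2}{\Delta-2},\qquad B=\frac{\Delta^3}{2d}.
\]
In this notation $\kappa_\Delta=3\gamma/(8A)$, and the parameter in Theorem~\ref{thm:free} is $w=A^2/(B\tau)$. For $\theta\in\R^V$, let $Z_G[\theta]$ be the partition function in which vertex $v$ has activity $\lambda_ce^{\theta_v}$. Scalars are identified with constant vectors, and $\|\cdot\|$ is the Euclidean norm.

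\subsection{The Tree Near the Threshold}

The \emph{marginal} of a vertex is the probability that it is occupied. Suppose that the ball of radius $r$ around $v$ is a tree. A \emph{depth-$r$ marginal} of $v$ is its marginal conditioned on some assignment to the vertices at distance $r$. The true marginal is an average of depth-$r$ marginals.

For $r\geq2$, let $\varrho_r(\lambda)$ be the ratio between the largest and the smallest odds $x/(1-x)$ among the depth-$r$ marginals $x$ in $\Tree_\Delta$ with uniform activity $\lambda$. If $\lambda\leq\lambda_c$, then $\varrho_r(\lambda)\to1$ as $r\to\infty$ \cite{Kelly}.

\begin{lemma}[Weitz {\cite[Sections 3 and 4]{Weitz}}]\label{lem:weitz}
Let $G$ have maximum degree at most $\Delta$ and activities in $(0,\lambda]$, and let $r\geq2$. A number within a factor $\varrho_r(\lambda)$ of the marginal of $v$ can be computed with $O_{r}(1)$ arithmetic operations. If the ball of radius $r$ around $v$ is a tree, every depth-$r$ marginal of $v$ is such a number.
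\end{lemma}

At $\lambda_c$ the two-step tree recursion contracts only at third order, a degeneracy that is also exploited in \cite{JLY}. We need the following consequence, proved in Section~\ref{sec:confine}.

\begin{lemma}\label{lem:confine}
For every small $\eta>0$ there is $r_0$ with the following property. Let $r\geq r_0$ and $|\theta|\leq\eta^{2/3}$, and let all activities in $\Tree_\Delta$ lie between $\lambda_ce^{\theta-\eta}$ and $\lambda_ce^{\theta+\eta}$. Then every depth-$r$ marginal equals $p+O(\eta^{1/3})$.
\end{lemma}

\subsection{The Bethe Functional}

Let $\varphi(x)=-x\ln x+d(1-x)\ln(1-x)$ and $\psi(s)=-(1-s)\ln(1-s)$. For a $\Delta$-regular graph $G$, the Bethe functional \cite{YFW} is
\[
\Phi_G(x;\theta)=\sum_{v}\big((\ln\lambda_c+\theta_v)x_v+\varphi(x_v)\big)+\sum_{uv\in E}\psi(x_u+x_v).
\]
It is defined on the polytope where $x\geq0$ and $x_u+x_v\leq1$ for all edges. For constant $\theta$ it equals $\frac1\Delta\sum_{uv}\Phi_1(x_u,x_v)$, where $\Phi_1$ is the first-moment exponent studied in \cite{MWW,GGSVY}. With $\lambda_v=\lambda_ce^{\theta_v}$, its derivative in $x_v$ vanishes exactly when
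\begin{equation}\label{eq:bethe}
x_v(1-x_v)^d=\lambda_v\prod_{u\sim v}(1-x_u-x_v).
\end{equation}
Direct computation gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
p\ln\lambda_c+\varphi(p)+\tfrac\Delta2\psi(2p)=F_c,\qquad
\ln\lambda_c+\varphi'(p)+\Delta\psi'(2p)=0,\\
\varphi''(p)=0,\qquad\varphi'''(p)=2B,\qquad\varphi''''(p)=-8B^2/A,\qquad\Delta\psi''(2p)=-A.
\end{gathered}
\end{equation}
Below the threshold the Bethe functional gives the free energy. This is a standard consequence of Lemma~\ref{lem:weitz}, and we include the proof in Section~\ref{sec:sub}.

\begin{lemma}\label{lem:sub}
Let $\lambda'<\lambda_c$, $\eps>0$ and $r\geq2$. If $G$ is $\Delta$-regular with sufficiently large girth and all activities are at most $\lambda'$, then $|\ln Z_G[\theta]-\max_x\Phi_G(x;\theta)|\leq\eps n$. Moreover, each coordinate $x_v$ of a maximizer is an average of depth-$r$ marginals of $v$.
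\end{lemma}

\subsection{Crossing the Threshold}

Above $\lambda_c$ the Gibbs distribution can be a mixture of many phases, and Lemma~\ref{lem:sub} no longer applies. We therefore trade activity for a convex function of the marginals. For a distribution $\nu$ on independent sets, let $x(\nu)$ be its vector of marginals and $\mathrm{Ent}(\nu)$ its entropy. For $\theta\in\R$ and $\beta\geq0$ define
\begin{equation}\label{eq:psi}
\Psi(\theta,\beta)=\max_\nu\Big\{\mathrm{Ent}(\nu)+(\ln\lambda_c+\theta)\sum_vx_v(\nu)+\frac\beta2\|x(\nu)-p\|^2\Big\}.
\end{equation}
By the Gibbs variational principle, $\Psi(\tau,0)=\ln Z_G(\lambda_ce^\tau)$. We show that $\Psi$ approximately solves a linear transport equation, whose characteristic through $(\tau,0)$ leads into the uniqueness region. Differential equations for perturbed free energies are a familiar tool for mean-field models \cite{Guerra,Mourrat}.

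The next two lemmas are proved in Section~\ref{sec:analysis}. In both, $G$ is $\Delta$-regular, its girth is sufficiently large in terms of $\Delta$ and $\tau$, and $\beta_0=2B\tau/A$.

\begin{lemma}\label{lem:transport}
$\Psi(\tau,0)=\Psi(-\tau,\beta_0)+2p\tau n+O(\tau^{9/4}n)$.
\end{lemma}

\begin{lemma}\label{lem:landau}
$\frac1n\Psi(-\tau,\beta_0)=F_c-p\tau+\frac{\tau^2}{4A}\big(4-3\En_w(G)\big)+O(\tau^{7/3})$, where $w=A^2/(B\tau)$.
\end{lemma}

\subsection{The Quartic Optimization Problem}

Projecting every $m_v$ onto the unit ball increases neither term of \eqref{eq:energy}. So minimizers may be taken with $|m_v|\leq1$. The choice $m=0$ shows that $0\leq\Ev_w\leq\En_w\leq1$. It follows that multiplying $w$ by $1+\eps$ changes either energy by at most $\eps$, so we may treat $w$ as rational. The following lemmas are proved in Sections~\ref{sec:gamma}, \ref{sec:hard} and~\ref{sec:gadget}, respectively.

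\begin{lemma}\label{lem:gamma}
$0.275<\gamma<0.285$.
\end{lemma}

\begin{lemma}\label{lem:hard}
For every $\eps\in(0,\gamma)$ there are $w_0>0$ and $e_1,e_2$ with $e_2-e_1\geq\gamma-\eps$ such that it is UG-hard to distinguish $\En_{w_0}(H)\leq e_1$ from $\En_{w_0}(H)\geq e_2$. For some $w_0>0$ and $e_1<e_2$, this problem is NP-hard unconditionally.
\end{lemma}

\begin{lemma}\label{lem:gadget}
For every $w_0>0$ and $\eps\in(0,1)$ there is $w_1$ such that the following holds for all $w\geq w_1$ and all $g$. Given a weighted graph $H$, one can construct in deterministic polynomial time a $\Delta$-regular graph $G$ of girth at least $g$ with $|\En_w(G)-\En_{w_0}(H)|\leq\eps$.
\end{lemma}

\subsection{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Substitute Lemma~\ref{lem:landau} into Lemma~\ref{lem:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
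Let $\tau=\ln(1+\delta)=\delta+O(\delta^2)$ and $w=A^2/(B\tau)$. Let $\eps'>0$ be small in terms of $\eps$ and $\Delta$.

For Part 1, take $w_0,e_1,e_2$ from Lemma~\ref{lem:hard} and then $w_1$ from Lemma~\ref{lem:gadget}, both with error $\eps'$. For small $\delta$ we have $w\geq w_1$. Map $H$ to a graph $G$ whose girth is at least $g$ and at least the girth required by Theorem~\ref{thm:free}. The cases $\En_{w_0}(H)\leq e_1$ and $\En_{w_0}(H)\geq e_2$ then place $\frac1n\ln Z_G(\lambda)$ in two fixed half-lines. Their distance is at least
\[
\frac{3\tau^2}{4A}(\gamma-3\eps')-O(\tau^{9/4}),
\]
which exceeds $2(\kappa_\Delta-\eps)\delta^2$ for small $\delta$. An approximation within the stated factor therefore distinguishes the cases.

For Part 2, express $\Ev_w(G)$ through the Gram matrix $Y$ of the vectors. It is the minimum of the convex function
\[
\E_v(1-Y_{vv})^2+w\,\E_{uv}(Y_{uu}+Y_{vv}+2Y_{uv})
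\]
over positive semidefinite $Y$ with $Y_{vv}\leq1$. The ellipsoid method computes it within $\eps'$ in polynomial time. By \eqref{eq:gamma}, $\Ev_w(G)+\gamma/2$ is within $\gamma/2$ of $\En_w(G)$. Substitute this estimate into Theorem~\ref{thm:free}, using sufficiently accurate rational approximations of the constants. The error in $\frac1n\ln Z_G(\lambda)$ is at most
\[
\frac{3\tau^2}{4A}\Big(\frac\gamma2+2\eps'\Big)+O(\tau^{9/4})\leq(\kappa_\Delta+\eps)\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the hardness, repeat the proof of Part 1 above with the unconditional statement of Lemma~\ref{lem:hard}. The algorithm is given in Section~\ref{sec:general}.
\end{proof}

\subsection{On the Use of Numerical Values}

The only numerical inputs are eleven values of an elementary function and one value of the error function. They are listed in Appendix~\ref{app} and enter only Lemma~\ref{lem:gamma}.

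\section{The Phase Gadget Revisited}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:gadget}. As in \cite{DFJ,Sly,SS}, vertices of $H$ become bipartite expanders and edges of $H$ become sparse connections between them. Here the magnitude of $m_v$ matters as well as its sign, so we need the exact strength of a connection. It turns out to be an effective conductance. In this section implied constants may also depend on $w_0$.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
\emph{Equalizing the vertex weights.}
Let $H$ have $N$ vertices, and let $\pi_i$ be the probability of $i$ under $\E_v$. We may assume $\pi_i>0$. Put $M=\lceil4N/\eps\rceil$ and replace $i$ by $k_i=\lceil\pi_iM\rceil$ copies. The total number $K$ of copies lies in $[M,M+N]$. Spread the weight of an edge $ij$ evenly over the $k_ik_j$ pairs of copies. Spread the weight of a loop at $i$ evenly over loops at the $k_i$ copies.

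From now on $i,j$ denote copies and $\omega_{ij}$ the new weights. Every copy has weighted degree at most $2/M\leq4/K$. Define
\[
\En'=\min_{m\in[-1,1]^K}\Big\{\frac1K\sum_i(1-m_i^2)^2+w_0\sum_{ij}\omega_{ij}(m_i+m_j)^2\Big\}.
\]
Assigning to all copies of each vertex the value of an independently chosen random copy preserves the objective in expectation. So some minimizer is constant on the copies of each vertex. The vertex weights have changed by at most $2N/K\leq\eps/2$ in total. Hence $|\En'-\En_{w_0}(H)|\leq\eps/2$.

\emph{The construction.}
We will choose a large constant $\ell$, then $w_1$, and finally a polynomially bounded $k\geq w^2K$. We may assume $g>2\ell+2$.

Paredes \cite{Paredes} constructs, in deterministic polynomial time and for any fixed $\eps_0>0$, $\Delta$-regular graphs on $\Theta(t)$ vertices with girth $\Omega(\sqrt{\log t})$ and all nontrivial eigenvalues at most $2\sqrt d+\eps_0$ in absolute value. Take $\eps_0$ with $2\sqrt d+\eps_0<\Delta$, and let $Q$ be the bipartite double cover of such a graph. Then $Q$ has $k$ vertices and girth at least $g$. Every $y\in\R^{V(Q)}$ with mean $\bar y$ satisfies
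\begin{equation}\label{eq:poincare}
\sum_v(y_v-\bar y)^2=O\Big(\sum_{uv\in E(Q)}(y_u-y_v)^2\Big).
\end{equation}

Start with $K$ disjoint copies $Q_i$ of $Q$, so that $n=Kk$ and $|E|=\Delta n/2$. Put
\[
R=1+2\sum_{l=1}^\ell d^{-l}\leq3,\qquad t_{ij}=\Big\lfloor\frac{w_0\,\omega_{ij}R|E|}{2w}\Big\rfloor.
\]
For each pair $ij$, including $i=j$, perform the following switch $t_{ij}$ times. Choose edges $ab$ in $Q_i$ and $a'b'$ in $Q_j$, with $a,a'$ on the left sides, and replace them by $aa'$ and $bb'$. We impose two requirements:
\begin{itemize}
\item any two edges chosen in the same copy are at distance more than $2\ell$ in $Q$;
\item $ab$ and $a'b'$ are at distance at least $g$ in the current graph.
\end{itemize}
Only $O(k/w)$ edges are ever chosen in each copy. So the first requirement excludes at most half of the edges of a copy once $w$ is large. The second excludes $O(\Delta^g)$ edges. Thus a valid choice exists when $k$ is large.

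Switches preserve regularity. As in the argument of Erd\H{o}s and Sachs \cite{ES}, they also keep the girth at least $g$. Indeed, a new cycle contains a path of surviving edges between two of $a,b,a',b'$, and every such path has length at least $g-1$. Let $G$ be the final graph.

\emph{The cost of one new edge.}
Given $m\in\R^{V(G)}$, let $y_v=m_v$ on left sides and $y_v=-m_v$ on right sides. Then $(m_u+m_v)^2$ equals $(y_u-y_v)^2$ on surviving edges and $(y_u+y_v)^2$ on new edges.

For an endpoint $a$ of a removed edge $ab$, let $T_a$ be the complete $d$-ary tree of depth $\ell$ rooted at $a$ in $Q-ab$. These trees are vertex-disjoint, and all their edges survive. Let $L_a$ be the mean of $y$ over the leaves of $T_a$. For each new edge $aa'$, and likewise for $bb'$,
\begin{equation}\label{eq:resist}
(y_a+y_{a'})^2+\sum_{uv\in T_a\cup T_{a'}}(y_u-y_v)^2\geq\frac{(L_a+L_{a'})^2}{R}.
\end{equation}
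To see this, negate $y$ on $T_{a'}$ and replace $y$ by its mean on each level, which does not increase the left side. What remains is a path with resistances $d^{-\ell},\dots,d^{-1},1,d^{-1},\dots,d^{-\ell}$, and Cauchy--Schwarz gives \eqref{eq:resist}. For prescribed constant leaf values in $[-1,1]$, harmonic interpolation along this path gives equality, with all values in $[-1,1]$.

\emph{Upper bound.}
Let $(m_i)$ attain $\En'$. Set $y=m_i$ on $Q_i$, except inside the trees, where we use harmonic interpolation. The trees contain an $O(d^\ell/w)$ fraction of the vertices. Hence
\[
\En_w(G)\leq\frac1K\sum_i(1-m_i^2)^2+O(d^\ell/w)+\frac{w}{|E|}\sum_{ij}\frac{2t_{ij}}R(m_i+m_j)^2\leq\En'+O(d^\ell/w).
\]

\emph{Lower bound.}
Let $m\in[-1,1]^{V(G)}$ attain $\En_w(G)\leq1$, and let $\bar y_i$ be the mean of $y$ on $Q_i$. The sum of $(y_u-y_v)^2$ over surviving edges is at most $|E|/w$, and there are $O(n/w)$ removed edges. So \eqref{eq:poincare} gives
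\[
\sum_i\sum_{v\in Q_i}(y_v-\bar y_i)^2=O(n/w).
\]
It follows that $\frac1n\sum_v(1-y_v^2)^2\geq\frac1K\sum_i(1-\bar y_i^2)^2-O(w^{-1/2})$.

The leaf sets are disjoint and have size $d^\ell$. Writing $i(a)$ for the copy containing $a$, we therefore have $\sum_a(L_a-\bar y_{i(a)})^2=O(d^{-\ell}n/w)$. This sum has $O(n/w)$ terms, so $\sum_a|L_a-\bar y_{i(a)}|=O(d^{-\ell/2}n/w)$. By \eqref{eq:resist}, the edge term of the energy is at least
\[
\frac{w}{|E|}\sum_{ij}\frac{2t_{ij}}R(\bar y_i+\bar y_j)^2-O(d^{-\ell/2})
\geq w_0\sum_{ij}\omega_{ij}(\bar y_i+\bar y_j)^2-O(d^{-\ell/2}+wK/k).
\]
Thus $\En_w(G)\geq\En'-O(d^{-\ell/2}+w^{-1/2})$. Choosing $\ell$ and then $w_1$ large makes the errors in both bounds at most $\eps/2$.
\end{proof}

\section{Analysis of the Free Energy}\label{sec:analysis}

We now prove Lemmas~\ref{lem:transport} and~\ref{lem:landau}. Throughout, $G$ is $\Delta$-regular, $|\theta|\leq\tau$ and $0<\beta\leq\beta_0$. All radii below are bounded in terms of $\Delta$ and $\tau$, and we take the girth large enough that the corresponding balls are trees.

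\subsection{The Maximizing Field}

Since $\frac\beta2\|y\|^2=\max_h\{\langle h,y\rangle-\|h\|^2/(2\beta)\}$, exchanging the two maxima in \eqref{eq:psi} gives
\begin{equation}\label{eq:dual}
\Psi(\theta,\beta)=\max_{h\in\R^V}\Big\{\ln Z_G[\theta+h]-p\sum_vh_v-\frac{\|h\|^2}{2\beta}\Big\}.
\end{equation}
Fix a maximizer $h$, and let $\mu$ be the Gibbs distribution with activities $\lambda_ce^{\theta+h_v}$. Then $\mu$ attains the maximum in \eqref{eq:psi}. Let $\sigma\in\{0,1\}^V$ have law $\mu$, and let $x=\E\sigma$. The first- and second-order conditions in \eqref{eq:dual} are
\begin{equation}\label{eq:opt}
h=\beta(x-p),\qquad\Cov(\sigma)\preceq I/\beta.
\end{equation}
The covariance bound is what excludes a mixture of phases.

By \eqref{eq:opt}, $\|h\|_\infty\leq\beta_0=O(\tau)$. Lemma~\ref{lem:confine} then gives $\|x-p\|_\infty=O(\tau^{1/3})$, so in fact $\|h\|_\infty=O(\tau^{4/3})$. A second application of the lemma gives $r_0=r_0(\tau)$ such that
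\begin{equation}\label{eq:apriori}
\|h\|_\infty=O(\tau^{4/3}),\qquad\text{and all depth-$r$ marginals with $r\geq r_0$ equal }p+O(\tau^{4/9}).
\end{equation}

The main step is to express the density through the squared deviation of the marginals.

\begin{lemma}\label{lem:density}
If $\beta\geq\tau^2$, then $2A\sum_v(x_v-p)=n\theta+B\|x-p\|^2+O(\tau^{5/4}n)$.
\end{lemma}

We prove this in the next two subsections.

\subsection{Conditioning on Distant Spins}

Let $W$ be the adjacency matrix of $G$ divided by $\Delta$, and put
\[
L=I+W,\qquad T=(I-L/2)^k=\Big(\frac{I-W}2\Big)^k.
\]
We have $0\preceq L\preceq2I$ and $\langle\xi,L\xi\rangle=\frac1\Delta\sum_{uv\in E}(\xi_u+\xi_v)^2$. The symmetric matrix $T$ has rows of $\ell_1$-norm at most $1$, and $T_{zv}=0$ unless $z$ and $v$ are within distance $k$.

Because the girth is large, the diagonal entries of $T^2$ are the same as on $\Tree_\Delta$, where $W$ has norm $2\sqrt d/\Delta<1$. So we can choose $k=O(\ln(1/\tau))$, $k\geq1$, with
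\begin{equation}\label{eq:trace}
\tr T^2\leq\big(\tfrac12+\tfrac{\sqrt d}\Delta\big)^{2k}n\leq\tau^4n.
\end{equation}

Let $\F_{v,r}$ be the $\sigma$-field generated by the spins at distance at least $r$ from $v$, and let $X_v^r=\E[\sigma_v\mid\F_{v,r}]$. This is a backward martingale in $r$ with values in $[0,1]$, so its squared increments have total expectation at most $1$. Hence, among the first $\lceil\tau^{-4}\rceil$ of the radii $r_0,r_0+2k,r_0+4k,\dots$, there is an $r$ with
\begin{equation}\label{eq:stable}
\sum_vJ_v\leq\tau^4n,\qquad\text{where }J_v=\E\big(X_v^r-X_v^{r+2k}\big)^2.
\end{equation}
Fix this $r$, and write $X_v=X_v^r$ and $\xi=X-p$. Then $\E X=x$, and $\|\xi\|_\infty=O(\tau^{4/9})$ by \eqref{eq:apriori}.

For $v$ within distance $k$ of $z$, let $Y_{z,v}=\E[\sigma_v\mid\F_{z,r+k}]$. Since $\F_{v,r+2k}\subseteq\F_{z,r+k}\subseteq\F_{v,r}$, we have
\begin{equation}\label{eq:XY}
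Y_{z,v}=p+O(\tau^{4/9}),\qquad\E(X_v-Y_{z,v})^2\leq J_v.
\end{equation}

Given $\F_{z,r+k}$, the spins near $z$ form a hard-core model on a tree. In this model the neighbors $u$ of $z$ are independent given $\sigma_z=0$, so
\[
Y_{z,z}=\lambda_ce^{\theta+h_z}(1-Y_{z,z})\prod_{u\sim z}\frac{1-Y_{z,z}-Y_{z,u}}{1-Y_{z,z}}.
\]
This is \eqref{eq:bethe} at $z$. Take logarithms, replace $Y_{z,v}$ by $X_v$, and expand around $p$ using \eqref{eq:taylor}. We obtain
\begin{equation}\label{eq:local}
\theta+h_z=A(L\xi)_z-B\xi_z^2+O\Big(\tau^{4/3}+\sum_{u\sim z}(\xi_z+\xi_u)^2\Big)+\mathrm{err}_z.
\end{equation}
Here $|\mathrm{err}_z|=O(\sum_v|X_v-Y_{z,v}|)$, where $v$ ranges over $z$ and its neighbors. By \eqref{eq:stable} and \eqref{eq:XY}, $\E\sum_z|\mathrm{err}_z|=O(\tau^2n)$.

Multiply \eqref{eq:local} by $\xi_z$, sum over $z$ and take expectations. Since $|\theta+h_z|=O(\tau)$ and $|\xi_z|=O(\tau^{4/9})$, this gives
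\begin{equation}\label{eq:smooth}
\E\langle\xi,L\xi\rangle=O(\tau^{4/3}n).
\end{equation}
Now sum \eqref{eq:local} itself and take expectations. Using $\sum_z(L\xi)_z=2\sum_z\xi_z$ together with \eqref{eq:apriori} and \eqref{eq:smooth}, we get
\begin{equation}\label{eq:sum}
2A\sum_v(x_v-p)=n\theta+B\,\E\|\xi\|^2+O(\tau^{4/3}n).
\end{equation}

\subsection{Removing the Fluctuations}

We have $\E\|\xi\|^2=\|x-p\|^2+\E\|X-x\|^2$. In view of \eqref{eq:sum}, Lemma~\ref{lem:density} follows once we show that $\E\|X-x\|^2=O(\tau^{5/4}n)$. Write
\[
X-x=(I-T)(\xi-\E\xi)+T(X-x).
\]
For the first term, $(I-T)^2\preceq I-T\preceq kL/2$. So by \eqref{eq:smooth},
\[
\E\|(I-T)(\xi-\E\xi)\|^2\leq\E\|(I-T)\xi\|^2=O(k\tau^{4/3}n)=O(\tau^{5/4}n).
\]
For the second term,
\[
\big(T(X-x)\big)_z=\E\big[\big(T(\sigma-x)\big)_z\,\big|\,\F_{z,r+k}\big]+\sum_vT_{zv}(X_v-Y_{z,v}).
\]
Apply Jensen's inequality to the first summand, and Cauchy--Schwarz with \eqref{eq:XY} to the second. By \eqref{eq:opt}, \eqref{eq:trace} and \eqref{eq:stable},
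\[
\E\|T(X-x)\|^2\leq2\tr\big(T\Cov(\sigma)T\big)+2\sum_vJ_v\leq\frac{2\tau^4n}\beta+2\tau^4n=O(\tau^2n).
\]
This completes the proof of Lemma~\ref{lem:density}.

\subsection{Proof of Lemma~\ref{lem:transport}}

Let $\beta(\theta)=B(\tau-\theta)/A$ for $\theta\in[-\tau,\tau]$. By \eqref{eq:psi}, the function $\theta\mapsto\Psi(\theta,\beta(\theta))$ is a maximum of affine functions. It is therefore convex and Lipschitz, and for almost every $\theta$ its derivative is
\[
\sum_vx_v-\frac B{2A}\|x-p\|^2.
\]
When $\beta(\theta)\geq\tau^2$, this equals $np+n\theta/(2A)+O(\tau^{5/4}n)$ by Lemma~\ref{lem:density}. The remaining values of $\theta$ form an interval of length $O(\tau^2)$. There the same formula holds with error $O(\tau^{4/9}n)$, by \eqref{eq:apriori}. Integrating over $[-\tau,\tau]$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:landau}}

Let $\theta=-\tau$ and $\beta=\beta_0$. By \eqref{eq:apriori}, we may restrict \eqref{eq:dual} to $\|h\|_\infty\leq\tau/2$. All activities are then at most $\lambda_ce^{-\tau/2}$, so Lemma~\ref{lem:sub} applies with error $\tau^3n$. By Lemma~\ref{lem:confine}, the maximizers of $\Phi_G(\cdot\,;\theta+h)$ lie in a box $\mathcal X=\{x:\|x-p\|_\infty\leq C\tau^{1/3}\}$ with $C=C(\Delta)$. For $x\in\mathcal X$ the best field is $h=\beta(x-p)$, which obeys the restriction. Exchanging the maxima, we find
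\begin{equation}\label{eq:box}
\Psi(-\tau,\beta_0)=\max_{x\in\mathcal X}\Big\{\Phi_G(x;\theta)+\frac\beta2\|x-p\|^2\Big\}+O(\tau^3n).
\end{equation}

We now write $\xi=x-p$ and, for an edge $uv$, $S=\xi_u+\xi_v$. By \eqref{eq:taylor}, the objective in \eqref{eq:box} equals $n(F_c+p\theta)+\frac n2\E_{uv}\Gamma_{uv}$, where
\[
\Gamma_{uv}=\theta S-\frac A2S^2+\frac B3(\xi_u^3+\xi_v^3)-\frac{B^2}{3A}(\xi_u^4+\xi_v^4)+\frac\beta2(\xi_u^2+\xi_v^2)+O(|S|^3+|\xi_u|^5+|\xi_v|^5).
\]
To absorb the cubic terms, we use the change of variables
\[
\xi_v=\frac\theta{2A}+s_v+\frac B{2A}s_v^2,
\]
which is invertible near $0$. On $\mathcal X$ we have $s_v=O(\tau^{1/3})$. Put $D=s_u+s_v$ and $U=(s_u^2+s_v^2)/2$, so that $S=D+(\theta+BU)/A$.

Write $\approx$ for equality up to $O(\tau^{1/3}(D^2+U^2+\tau^2))$. The remainder in $\Gamma_{uv}$ is of this size. Also $\xi_u^2+\xi_v^2=2U+O(\tau^{1/3}(\tau+U))$, and therefore
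\begin{gather*}
\xi_u^3+\xi_v^3=S\big(\tfrac32(\xi_u^2+\xi_v^2)-\tfrac12S^2\big)\approx3SU,\qquad
\tfrac\beta2(\xi_u^2+\xi_v^2)\approx\beta U,\\
\xi_u^4+\xi_v^4\approx s_u^4+s_v^4=2U^2+\tfrac12D^2(s_u-s_v)^2\approx2U^2.
\end{gather*}
Completing the square in $S$, and using $B\theta/A+\beta=B\tau/A$, we get
\begin{align*}
\Gamma_{uv}&\approx\frac{(\theta+BU)^2}{2A}-\frac A2D^2-\frac{2B^2}{3A}U^2+\beta U\\
&\approx\frac{\tau^2}{2A}+\frac{B\tau}AU-\frac{B^2}{12A}(s_u^4+s_v^4)-\frac A2D^2.
\end{align*}
Finally, rescale by $s_v=\sqrt{3\tau/B}\,m_v$, and let
\begin{equation}\label{eq:cost}
e_w(a,b)=\tfrac12(1-a^2)^2+\tfrac12(1-b^2)^2+w(a+b)^2.
\end{equation}
With $w=A^2/(B\tau)$ we have $D^2+U^2+\tau^2=O(\tau^2(1+e_w(m_u,m_v)))$, and so
\[
\Gamma_{uv}=\frac{\tau^2}{2A}\big(4-3e_w(m_u,m_v)\big)+O\big(\tau^{7/3}(1+e_w(m_u,m_v))\big).
\]
The minimum of $\E_{uv}e_w(m_u,m_v)$ is $\En_w(G)\leq1$. It is attained at a point with $|m_v|\leq1$, which corresponds to a point of $\mathcal X$. Hence $\max_{\mathcal X}\E_{uv}\Gamma_{uv}=\frac{\tau^2}{2A}(4-3\En_w(G))+O(\tau^{7/3})$, and \eqref{eq:box} gives the lemma.\qed

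\section{Bounding the Constant $\gamma$}\label{sec:gamma}

This section proves Lemma~\ref{lem:gamma}. The upper bound rounds a Gaussian projection by a fixed function, as in \cite{FL}. The lower bound uses the Gaussian noise graph, a standard source of integrality gaps going back to \cite{FS}. Gaussian thresholds of a similar kind occur in the $L_p$ Grothendieck problem \cite{KNS}.

\subsection{The Upper Bound}

Let the vectors $z_v$ attain $\Ev_w(H)$, with $t_v=\|z_v\|^2\leq1$. Stationarity in the direction $(c_vz_v)_v$ gives, for all real $c_v$,
\begin{equation}\label{eq:kkt}
w\,\E_{uv}\langle z_u+z_v,\,c_uz_u+c_vz_v\rangle=2\,\E_v\big[c_vt_v(1-t_v)\big].
\end{equation}
Taking $c_v=1$ shows that $\Ev_w(H)=\E_v[1-t_v^2]$.

Let $X_v$ be the inner product of $z_v$ with one common standard Gaussian vector. Set $m_v=f(X_v)$, where $f(x)=\mathrm{sgn}(x)\sqrt{1-e^{-3x^2}}$, and let $\chi(x)=\int_0^xf'(y)^2\,dy$. Both functions are odd, so Cauchy--Schwarz on the interval from $-X_v$ to $X_u$ gives
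\[
(m_u+m_v)^2\leq(X_u+X_v)\big(\chi(X_u)+\chi(X_v)\big).
\]
By Gaussian integration by parts, the right side has expectation $\langle z_u+z_v,c_uz_u+c_vz_v\rangle$ with $c_v=\E f'(X_v)^2$.

The inequality $1-e^{-y}\geq ye^{-y/2}$ for $y\geq0$ gives $f'(x)^2\leq3e^{-9x^2/2}$. Hence $c_v\leq3(1+9t_v)^{-1/2}$. Also $\E(1-m_v^2)^2=\E e^{-6X_v^2}=(1+12t_v)^{-1/2}$. By \eqref{eq:kkt}, the expected energy of $m$ exceeds $\Ev_w(H)$ by at most $\E_vq(t_v)$, where
\begin{equation}\label{eq:q}
q(t)=\frac1{\sqrt{1+12t}}+\frac{6t(1-t)}{\sqrt{1+9t}}+t^2-1.
\end{equation}
Appendix~\ref{app} shows that $q\leq0.2849$ on $[0,1]$. Thus $\gamma<0.285$.

\subsection{The Lower Bound}

Let $\alpha=3/20$, let $w$ be large, and put $\rho=1-\alpha/w$. Let $X,Y$ be standard Gaussian vectors in $\R^N$ whose coordinate pairs are independent with correlation $-\rho$. Partition the unit sphere into finitely many small cells. Let $H$ be the law of the pair of cells containing $X/\|X\|$ and $Y/\|Y\|$.

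Assign to each cell one of its points, scaled by $\sqrt{1-\alpha}$. As the cells shrink and then $N\to\infty$, the energy of these vectors tends to
\[
\alpha^2+2w(1-\alpha)(1-\rho)=2\alpha-\alpha^2.
\]

Now view a scalar minimizer as a function $m:\R^N\to[-1,1]$, with Hermite components $m_j$ of degree $j$. Its edge term is $2w\sum_j(1+(-\rho)^j)\|m_j\|_2^2$, which is at most $1$. Let $F=\sum_{j\text{ odd}}\rho^{j/2}m_j$. This is an Ornstein--Uhlenbeck smoothing of the odd part of $m$, so it is odd, Lipschitz and bounded by $1$.

Since $j(1-\rho)\rho^j\leq1-\rho^j$, the edge term is at least $2\alpha\E\|\nabla F\|^2$. Comparing components also gives $\|m-F\|_2^2\leq1/(2w)$. Therefore, uniformly in $N$,
\[
\En_w(H)\geq\E\big[(1-F^2)^2+2\alpha\|\nabla F\|^2\big]-O(w^{-1/2}).
\]

Let $Z$ be a standard normal variable, and let $f$ be the nondecreasing function for which $f(Z)$ has the law of $F(X)$. Ehrhard's rearrangement inequality \cite{Ehrhard} states that $f$ is Lipschitz and $\E f'(Z)^2\leq\E\|\nabla F\|^2$. Moreover $f$ is odd, since the law of $F(X)$ is symmetric. Define
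\[
u(z)=\frac z{\sqrt{1+2z^2}},\qquad S(z)=\frac{zu'-u''}u=\frac1{1+2z^2}+\frac6{(1+2z^2)^2}.
\]
Integration by parts, using $f(0)=0$, gives $\E[f'^2-Sf^2]=\E[u^2((f/u)')^2]\geq0$. Combining this with $(1-f^2)^2\geq2\alpha S(1-f^2)-\alpha^2S^2$, we obtain
\[
\E\big[(1-f^2)^2+2\alpha f'^2\big]\geq2\alpha\E S-\alpha^2\E S^2.
\]
Letting $w\to\infty$, we conclude that
\begin{equation}\label{eq:lower}
\gamma\geq2\alpha(\E S-1)-\alpha^2(\E S^2-1).
\end{equation}
Appendix~\ref{app} shows that the right side exceeds $0.275$.\qed

\section{Remaining Proofs}\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:confine}}\label{sec:confine}

For a non-root vertex $v$, write the odds that $v$ is occupied in its own subtree as $e^{y_v}/(d-1)$. If $v$ has activity $\lambda_ce^{\theta_v}$, the tree recursion becomes
\[
y_v=\theta_v+\frac1d\sum_{u\text{ child of }v}f(y_u),\qquad f(y)=-d\ln\frac{d-1+e^y}d.
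\]
The log-odds of the root are $\ln(p/(1-p))$ plus the same expression, taken over its $\Delta$ children. The function $f$ is decreasing, and
\[
f(y)=-y-\frac{d-1}{2d}y^2-\frac{(d-1)(d-2)}{6d^2}y^3+O(y^4),\qquad
f(f(y))=y-\frac{d^2-1}{6d^2}y^3+O(y^4).
\]
By uniqueness at $\lambda_c$, the only fixed point of $f\circ f$ is $0$.

Define $y_0^\pm=\pm\infty$ and $y_{j+1}^\pm=\theta\pm\eta+f(y_j^\mp)$. By induction, a vertex $j$ levels above the boundary has $y_j^-\leq y_v\leq y_j^+$. The two sequences are monotone and converge to limits $y^\pm=O(1)$ satisfying $y^\pm=\theta\pm\eta+f(y^\mp)$. By compactness, $y^\pm\to0$ as $\eta\to0$, uniformly in $\theta$. For $y=y^+$, Taylor expansion gives
\[
y=\theta+\eta+f\big(\theta-\eta+f(y)\big)=f(f(y))+2\eta+O(\eta^{2/3}|y|+\eta^{4/3}).
\]
Hence $|y|^3=O(\eta+\eta^{2/3}|y|)$. So $y^+=O(\eta^{1/3})$, and then also $y^-=O(\eta^{1/3})$.

This proves the claim for each fixed $\theta$. To make $r_0$ independent of $\theta$, round $\theta$ towards $0$ to a multiple of $\eta$ and double $\eta$. Only finitely many values of $\theta$ then remain.\qed

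\subsection{Proof of Lemma~\ref{lem:sub}}\label{sec:sub}

We first check that maximizers are interior. Let $x$ be a boundary point with $n_0$ coordinates equal to $0$, with $n_1$ coordinates equal to $1$, and with $n_2$ edges where $x_u+x_v=1$. Then $n_0+n_2>0$ and $n_2\geq\Delta n_1$. Moving from $x$ to $(1-s)x+s\eta$ changes $\Phi_G$ by
\[
\big(\eta n_0+(1-2\eta)n_2-d(1-\eta)n_1\big)\,s\ln(1/s)+O_{G,\theta,x,\eta}(s).
\]
This is positive for a small constant $\eta>0$ and small $s>0$. So every maximizer is interior and satisfies \eqref{eq:bethe}.

For such a point put $q_{u\to v}=x_u/(1-x_v)$. Equation \eqref{eq:bethe} gives
\[
\frac{q_{u\to v}}{1-q_{u\to v}}=\lambda_u\prod_{z\sim u,\,z\neq v}(1-q_{z\to u}),\qquad
\frac{x_v}{1-x_v}=\lambda_v\prod_{u\sim v}(1-q_{u\to v}).
\]
These are the tree recursions. Thus $x_v$ is the root marginal in the ball of radius $r$ around $v$, after changing the activities at depth $r$. In particular it is an average of depth-$r$ marginals. This holds for every radius at which the balls are trees, so we may increase $r$. By Lemma~\ref{lem:weitz}, $x_v$ is within a factor $\varrho_r(\lambda')$ of the true marginal.

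Now consider $\ln Z_G[\theta+s]$ and $\max_x\Phi_G(x;\theta+s)$ for $s\leq0$. Both are convex in $s$ and tend to $0$ as $s\to-\infty$. Almost everywhere, their derivatives are the sum of the true marginals and the sum of the coordinates of a maximizer, respectively. So the two functions are within a factor $\varrho_r(\lambda')$ of each other. Since $\ln Z_G[\theta]\leq n\ln(1+\lambda_c)$, taking $r$ large finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

We use Raghavendra's theorem \cite{Rag} in the following form. Fix a finite set $\mathcal D$ and a cost $e:\mathcal D^2\to\R$, and consider minimizing $\E_{uv}e(m_u,m_v)$ over $\mathcal D$-labelings of a weighted graph. The basic semidefinite relaxation has a unit vector $b_0$ and, for each $v$, pairwise orthogonal vectors $(b_{v,a})_{a\in\mathcal D}$ with sum $b_0$. It requires $\langle b_{u,a},b_{v,a'}\rangle\geq0$ on edges, and it minimizes $\E_{uv}\sum_{a,a'}e(a,a')\langle b_{u,a},b_{v,a'}\rangle$. Suppose some instance has relaxed value at most $c$ and optimum at least $s>c$. Then, for every small $\eta>0$, it is UG-hard to distinguish instances of optimum at most $c+\eta$ from instances of optimum at least $s-\eta$.

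Choose $w_0$ and $H_0$, with rational weights, such that $\En_{w_0}(H_0)-\Ev_{w_0}(H_0)\geq\gamma-\eps/2$. Let $e=e_{w_0}$ be the cost \eqref{eq:cost}, and let $\mathcal D$ be a fine symmetric grid in $[-1,1]\setminus\{0\}$. Restricting the labels to $\mathcal D$ changes $\En_{w_0}(H)$ by at most $\eps/8$, uniformly in $H$.

After changing their energy by at most $\eps/8$, we may write the optimal vectors for $H_0$ as $r_v\hat z_v$, with $r_v\in\mathcal D$ and $\|\hat z_v\|=1$. Take $b_0$ orthogonal to all $\hat z_v$. Put $b_{v,\pm r_v}=(b_0\pm\hat z_v)/2$, and let all other $b_{v,a}$ be $0$. The inner products of the nonzero vectors on an edge are $(1\pm\langle\hat z_u,\hat z_v\rangle)/4\geq0$. So this solution is feasible, and its value is the energy of the vectors $r_v\hat z_v$. Raghavendra's theorem with $\eta=\eps/8$ gives the first statement.

For the second statement, let $\mathrm{unc}(H)$ be the least fraction of edges left uncut by a bipartition. Labels in $\{\pm1\}$ show that $\En_w(H)\leq4w\,\mathrm{unc}(H)\leq4w$. Conversely, a minimizer $m\in[-1,1]^V$ differs from its vector of signs by $1-|m_v|\leq1-m_v^2$ in each coordinate. The mean square of this difference is at most $4w$, so
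\[
\big(\E_{uv}(m_u+m_v)^2\big)^{1/2}\geq2\sqrt{\mathrm{unc}(H)}-4\sqrt w.
\]
Hence $\En_w(H)=4w(\mathrm{unc}(H)+O(\sqrt w))$. There are constants $u_1<u_2$ for which it is NP-hard to distinguish $\mathrm{unc}(H)\leq u_1$ from $\mathrm{unc}(H)\geq u_2$ \cite{Hastad}. A sufficiently small $w_0$ therefore works.\qed

\subsection{The Algorithm in Theorem~\ref{thm:general}}\label{sec:general}

We use the thinning that underlies the field dynamics of \cite{CFYZ}. Let $\lambda=(1+\delta)\lambda_c$, $\lambda_0=(1-\delta)\lambda_c$ and $\zeta=1-\lambda_0/\lambda=O(\delta)$. Draw $I$ from the Gibbs distribution, and keep each of its vertices independently with probability $\zeta$. The resulting independent set $S$ has law
\[
\pi(S)=(\zeta\lambda)^{|S|}Z_{G-N[S]}(\lambda_0)/Z_G(\lambda),
\]
where $N[S]$ is the closed neighborhood of $S$.

Order the vertices, and condition on the part $S'$ of $S$ that precedes $v$. Then $I\setminus S'$ follows a hard-core model on $G-N[S']$, with activity $\lambda_0$ before $v$ and $\lambda$ elsewhere. So $v$ belongs to $S$ with conditional probability $\zeta x$, where $x$ is its marginal in that model, and $x=0$ if $v\in N[S']$.

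Lemma~\ref{lem:confine}, with $\eta=(\ln(1+\delta))^{3/2}$, gives a constant $r$ with $\varrho_r(\lambda)=1+O(\sqrt\delta)$. By Lemma~\ref{lem:weitz} we can compute $\hat x=(1+O(\sqrt\delta))x$. Generate $S$ one vertex at a time with the probabilities $\zeta\hat x$, and let $\nu$ be its law. Bounding relative entropy by the $\chi^2$-divergence, each step contributes at most
\[
\frac{\zeta^2(\hat x-x)^2}{\zeta x(1-\zeta x)}=O(\delta^2)
\]
to the relative entropy of $\nu$ with respect to $\pi$. Thus $\Lambda=\ln(\nu(S)/\pi(S))$ has $\E_\nu\Lambda=O(\delta^2n)$. Since $\E_\nu e^{-\Lambda}=1$, we also have $\E_\nu|\Lambda|\leq\E_\nu\Lambda+2$. By Markov's inequality, $|\Lambda|=O(\delta^2n+1)$ with probability at least $9/10$.

The algorithm outputs
\[
(\zeta\lambda)^{|S|}Z_{G-N[S]}(\lambda_0)/\nu(S)=e^{-\Lambda}Z_G(\lambda),
\]
with $Z_{G-N[S]}(\lambda_0)$ estimated within a factor $2$ by Weitz's FPTAS. The error in the logarithm is $O(\delta^2n)$ when $n\geq\delta^{-2}$. Smaller graphs are handled by enumeration.\qed

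\appendix
\section{Numerical Estimates}\label{app}

\paragraph{The function in \eqref{eq:q}.}
With $u=1+9t$,
\[
q''(t)=2+108(1+12t)^{-5/2}-\tfrac92u^{-1/2}-\tfrac{33}2u^{-3/2}-45u^{-5/2}\geq2-\tfrac92u^{-1/2}-\tfrac{33}2u^{-3/2},
\]
because $1+12t\leq4u/3$. So $q''\geq-19$ on $[0,0.4]$ and $q''\geq-1.8$ on $[0.4,1]$. On a grid of step $0.1$, the function $q$ therefore exceeds its linear interpolation by at most $0.024$ and $0.0023$ on these two intervals. Rounded upwards, the grid values are as follows.
\begin{center}\small
\begin{tabular}{c|ccccccccccc}
$t$&0&.1&.2&.3&.4&.5&.6&.7&.8&.9&1\\\hline
$q(t)$&0&.0760&.1561&.2113&.2467&.2676&.2785&.2826&.2824&.2802&.2774
\end{tabular}
\end{center}
Hence $q\leq0.2849$ on $[0,1]$.

\paragraph{The right side of \eqref{eq:lower}.}
Let $I_j=\E(1+2Z^2)^{-j}$. Gaussian integration by parts gives $4jI_{j+1}=I_{j-1}+(4j-3)I_j$. It follows that
\[
\E S=I_1+6I_2=\frac{5I_1+3}2,\qquad\E S^2=I_2+12I_3+36I_4=\frac{383I_1+227}{32}.
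\]
With $\alpha=3/20$, the right side of \eqref{eq:lower} equals $(6153I_1+165)/12800$. Since $I_1=\frac{\sqrt\pi}2e^{1/4}\,\mathrm{erfc}(1/2)>0.5456$, it exceeds $0.2751$.

\end{document}
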